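\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jX}{\langle X\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\it Proof}#1.\ }
\newcommand{\QED}{\quad Q.E.D.\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf A proof of the existence of local time\\[4pt]
in a stationary universe}

\vskip10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
In any stationary state of a universe with finitely many degrees of freedom,
the state of a subsystem is shown to be non-stationary for almost every
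configuration of the exterior that exerts a force on it. For Coulomb and
Newton forces, this state has a scattering component in every bound state of
the universe. If the total energy is not a threshold, its energy distribution
has on $(0,\infty)$ a real analytic density with at most isolated zeros.
\end{quote}

In \cite{K}, Kitada proposed that a part of the universe has a time although
the whole has none, because the interaction with the exterior keeps the part
from being a bound state of its own Hamiltonian. The argument given there is
incomplete, however, and the theorem needs further hypotheses. In this note
we prove that the part is non-stationary, under Kitada's condition on the
interaction. For $1/r$ forces we then prove considerably more than his
theorem asserts. It asks for one bound state of the universe in which the
subsystem has some scattering component. We find such a component in every
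bound state and at almost every position, and show that away from thresholds
it fills the whole positive energy axis.

\head{1. Local time seems not to be guaranteed}

Let the universe be divided into a local system $L$ with coordinate $x$ and
an exterior $E$ with coordinate $y$, and let its state satisfy
\begin{equation}
H\Psi=\lambda\Psi,\qquad H=H_L+I(x,y)+H_E. \label{1}
\end{equation}
The state of $L$ at $y$ is $\psi_y=\Psi(\cdot,y)$, the conditional wave
function of \cite{DGZ}. We also write $I_y=I(\cdot,y)$. Let $P$ and $P_L$ be
the projections onto the closed spans of the eigenvectors of $H$ and $H_L$.
Two claims are made in \cite{K} for an interaction that depends on $x$. The
first is that $\psi_y$ is not an eigenvector of $H_L$. The second, which is
the theorem of that paper, is
\begin{equation}
(1-P_L)P\ne0. \label{2}
\end{equation}
This was stated earlier for $N$-body systems in \cite{KF}, with an example in
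which $H_L$ has no eigenvalues. It matters because in Kitada's theory a local
system has a clock only if its states are not all in the range of $P_L$
\cite[Definitions 1--3]{K2}.

The argument for the first claim, which is repeated in \cite{K2,K3}, takes
$H_E\Psi(\cdot,y)$ to be proportional to $\psi_y$. This is the very point
that needs proof. The argument for \eq{2} passes from $[H_L,H]\ne0$ to
$[P_L,P]\ne0$. That fails for two coupled oscillators, where $P_L=P=1$.

Nor does a continuous spectrum of $H_L$ force a given bound state to have a
scattering component. Take $x\in\R^3$, $r=|x|$, $y\in\R$ and
$$
H_L=-\Delta_x-2/r,\qquad H_E=-\partial_y^2+y^2-1 .
$$
The functions $\phi_1=e^{-r}$ and $\phi_2=(r-2)e^{-r/2}$ are eigenfunctions
of $H_L$ with eigenvalues $-1$ and $-1/4$. Put $a(y)=3+e^{-y^2}$ and
\begin{equation}
\Psi=e^{-y^2/2}\bigl(a(y)\phi_1+\phi_2\bigr),\qquad
I=\frac{\frac34a+a''-2ya'}{a+(r-2)e^{r/2}}. \label{3}
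\end{equation}
The numerator of $I$ is $\frac94+(8y^2-\frac54)e^{-y^2}\ge1$, and the
denominator is at least $1$. So $I$ is bounded and depends on $x$ for every
$y$. Substitution gives $H\Psi=-\frac14\Psi$, and yet $P_L\Psi=\Psi$.

Other work on time in a stationary universe has mostly concerned a different
question, the derivation of an evolution equation for conditional states.
This began with \cite{PW}. Interactions are included in \cite{SA,GR}, and
these approaches are compared in \cite{SC}. Closer to our question, Jordan
and B\"uttiker \cite{JB} observed that the energy of a subsystem fluctuates
in an entangled ground state, and computed its distribution for a qubit and
an oscillator. The closest rigorous results that we know are those of
Friesecke \cite{F} and Lewin \cite{Le}, by which the one-particle density
matrix of a Coulomb ground state has infinite rank, and the later asymptotics
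of its eigenvalues (see \cite{FS}). These statements do not locate the state
in the spectrum of $H_L$, which may have infinitely many eigenvalues.

We prove the first claim in section 3. Our main result, Theorem 2, is stated
in section 4, and its proof is completed in section 5.

\head{2. Stampacchia's lemma}

We start from the following fact \cite[Lemma 7.7]{GT}: if
$g\in H^1_{\rm loc}$, then $\nabla g=0$ almost everywhere on the set
$\{g=0\}$. It will allow us to remove $H_E$ from \eq{1} while knowing almost
nothing about it.

Let $H_L$ be selfadjoint in a separable space $\HH_L=L^2(M)$, and let $I$ be
a real measurable function. Let $y$ range over an open set $Y\subset\R^m$,
and let
$$
H_E=\sum_{|\alpha|\le2}a_\alpha(y)\partial_y^\alpha
$$
have measurable coefficients. By a {\it solution} of \eq{1} we mean a
function $\Psi\in H^2_{\rm loc}(Y;\HH_L)$ such that for almost every $y$ we
have $\psi_y\in D(H_L)$, $I_y\psi_y\in\HH_L$ and
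\begin{equation}
H_L\psi_y+I_y\psi_y+(H_E\Psi)(\cdot,y)=\lambda\psi_y. \label{4}
\end{equation}
We do not require $H_E$ to be elliptic or $\Psi$ to be normalizable in $y$.
Thus $H_E$ may be a minisuperspace Wheeler-DeWitt operator of indefinite
signature.

\stmt{Lemma 1.} {\it Let $\Psi$ be a solution and $\Pi$ a spectral projection
of $H_L$. Then $\Pi(I_y\psi_y)=0$ for almost every $y$ in the set
$A=\{y:\Pi\psi_y=0\}$.}

\pf{} Let $\{e_k\}$ be an orthonormal basis of the range of $\Pi$. The
functions $g_k(y)=\ip{e_k}{\psi_y}$ belong to $H^2_{\rm loc}(Y)$ and vanish
on $A$. By the fact above, applied twice, their first and second derivatives
vanish almost everywhere on $A$. There are countably many $k$, so
$\Pi(H_E\Psi)(\cdot,y)=0$ almost everywhere on $A$. Also
$\Pi H_L\psi_y=H_L\Pi\psi_y=0$ there. Now apply $\Pi$ to \eq{4}.\QED

\head{3. Local motion exists}

Let $M$ be a connected complete smooth Riemannian manifold of dimension $d$.
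Call a closed set $S\subset M$ {\it thin} if its $(d-1)$-dimensional
Hausdorff measure is zero. The collision sets of particles in three
dimensions are thin. In a chart, almost every line parallel to an axis misses
a thin set. Hence $H^1(M\setminus S)=H^1(M)$, and $M\setminus S$ is
connected.

Let $V_L$ be real and locally bounded outside a thin set, with negative part
form-bounded by $-\Delta$ with relative bound less than one. We define
$H_L=-\Delta+V_L$ by the form
$$
q(u,u')=\int_M(\nabla\bar u\cdot\nabla u'+V_L\bar uu'),\qquad
Q=\{u\in H^1(M):|V_L|^{1/2}u\in L^2\}.
$$
This covers the local Hamiltonians in section 4 of \cite{K}, for finitely
many particles and with the Laplace-Beltrami ordering.

\stmt{Theorem 1.} {\it Suppose that for almost every $y$ the function $I_y$
is $C^1$ outside a thin set. Let $\Psi$ be any solution of \eq{1}. Then for
almost every $y$ at which $\psi_y\ne0$ and $I_y$ is not constant, $\psi_y$ is
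not an eigenvector of $H_L$.}

\stmt{Remark.} The eigenvalues of $H_L$ may be degenerate or embedded. The
theorem is sharp in two respects. If $I=I(y)$, $H_L\phi=\mu\phi$ and
$(H_E+I+\mu-\lambda)\chi=0$, then $\phi(x)\chi(y)$ is a solution whose local
states are all stationary. So the condition on $I$ cannot be omitted. Also,
the theorem says that at least two energies occur in $\psi_y$, and in
example \eq{3} exactly two occur.

\pf{ of the theorem} Since $H_L$ has countably many eigenvalues, it suffices
to consider one of them, $\mu$. Apply Lemma 1 with
$\Pi=1_{\R\setminus\{\mu\}}(H_L)$. For almost every $y$ with
$\psi_y\in\ker(H_L-\mu)$, we get $I_y\psi_y\in\ker(H_L-\mu)$. It remains to
prove the following: if $f$ is real and $C^1$ outside a thin set, and both
$u\ne0$ and $w=fu$ lie in $\ker(H_L-\mu)$, then $f$ is constant. We use a
truncated form of the classical Jacobi-Picone identity.

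Taking real or imaginary parts, we may assume that $u$ is real. Let $\Omega$
be the complement of the thin sets of $f$ and $V_L$. By elliptic regularity
$u,w\in C^1(\Omega)$, and $u\nabla f=\nabla w-f\nabla u$ there. Let
$g\in C^1(\R)$ have a nonnegative derivative of compact support. On $\Omega$,
\begin{align*}
\nabla(g(f)u)&=g(f)\nabla u+g'(f)(\nabla w-f\nabla u),\\
\nabla(g(f)w)&=g(f)\nabla w+fg'(f)(\nabla w-f\nabla u).
\end{align*}
All the coefficients of $\nabla u$ and $\nabla w$ here are bounded. Hence
$g(f)u$ and $g(f)w$ belong to $H^1(\Omega)=H^1(M)$, and so to $Q$. The two
eigenvalue equations now give
\begin{align*}
0=q(g(f)u,w)-q(g(f)w,u)
&=\int_\Omega g'(f)\,\nabla f\cdot(u\nabla w-w\nabla u)\\
&=\int_\Omega g'(f)\,u^2|\nabla f|^2 .
\end{align*}
We may take $g'$ positive on any bounded interval, so $u\nabla f=0$ on
$\Omega$. By unique continuation \cite{Ar}, a function that satisfies
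$|\Delta u|\le C|u|$ locally on a connected open set, and vanishes on a
nonempty open subset, is zero. Thus $\{u\ne0\}$ is dense in $\Omega$. Since
$\nabla f$ is continuous it vanishes on $\Omega$, and $f$ is constant.\QED

\head{4. A refined result for $1/r$ forces}

By example \eq{3}, a stronger conclusion must use the form of the
interaction. We consider $N\ge3$ particles in $\R^3$ with
$$
H=-\sum_{j=1}^N\frac{\Delta_j}{2m_j}+\sum_{i<j}\frac{c_{ij}}{|X_i-X_j|}
$$
and remove the center of mass. The masses $m_j>0$ and the real constants
$c_{ij}$ are arbitrary. Electric and gravitational forces together give
$c_{ij}=e_ie_j-Gm_im_j$. Let $L$ be a set of particles with
$2\le|L|\le N-1$, and let $E$ consist of the others.

We give the space $\{\sum m_jX_j=0\}$ the metric $\sum2m_j|X_j|^2$, so that
the kinetic energy is $-\Delta$. It splits orthogonally as
$X=(x,y)\in\R^d\times\R^m$. Here $x$ is the internal configuration of $L$,
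and $y$ gives the positions of the center of mass of $L$ and of the particles
of $E$. For a pair $b=\{i,j\}$, $i<j$, put $r_b(X)=X_i-X_j$. The $r_b$ are
linear maps onto $\R^3$ with distinct kernels $\Gamma_b$. If $b\subset L$
then $r_b$ depends only on $x$, and if $b\subset E$ only on $y$. We call the
other pairs {\it mixed}. For a mixed pair, $x\mapsto r_b(x,0)$ is onto
because $|L|\ge2$. Then \eq{1} holds with
$$
H_L=-\Delta_x+\sum_{b\subset L}\frac{c_b}{|r_b|},\qquad
I=\sum_{b\ {\rm mixed}}\frac{c_b}{|r_b|},\qquad
H_E=-\Delta_y+\sum_{b\subset E}\frac{c_b}{|r_b|}.
$$
By Hardy's inequality, each $|r_b|^{-1}$ maps $H^1$ into $L^2$. So $H$ and
$H_L$ are selfadjoint on $H^2$ and bounded below, and an eigenfunction of $H$
is a solution in the sense of section 2. The energy distribution of $L$ at
$y$ is the measure
$$
\nu_y(B)=\|1_B(H_L)\psi_y\|^2,\qquad B\subset\R\ \mbox{ Borel}.
$$

\stmt{Theorem 2.} {\it Suppose that $c_b\ne0$ for some mixed pair. Let
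$\Psi\ne0$ be any $L^2$ eigenfunction of $H$, with eigenvalue $\lambda$.

{\rm(a)} For almost every $y$, the restriction of $\nu_y$ to $(0,\infty)$ is
absolutely continuous and has unbounded support. In particular
\begin{equation}
(1-P_L)\psi_y\ne0\quad\mbox{for almost every }y. \label{5}
\end{equation}

{\rm(b)} Suppose that $e^{a|X|}\Psi\in L^2$ for some $a>0$, as is the case
whenever $\lambda$ is not a threshold. Then for almost every $y$,
\begin{equation}
d\nu_y(\omega)=\rho_y(\omega)\,d\omega\quad\mbox{on }(0,\infty), \label{6}
\end{equation}
where $\rho_y$ is real analytic, and is strictly positive outside a discrete
subset of $(0,\infty)$.}

\stmt{Remark.} Relation \eq{2} says that $1-P_L$ does not vanish on the range
of $P$. By \eq{5} it is injective there. The interval in \eq{6} cannot be
enlarged in general, since for $|L|=2$ the continuous spectrum of $H_L$ is
$[0,\infty)$. No symmetry of $\Psi$ is assumed, so any statistics is allowed.
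Spin is included by summing over components.

The thresholds are the sums of eigenvalues of the cluster Hamiltonians, over
all decompositions into two or more clusters, a single particle contributing
$0$. Froese and Herbst \cite{FH} proved that
$\sup\{\lambda+a^2:a\ge0,\ e^{a|X|}\Psi\in L^2\}$ is a threshold or
$+\infty$. This gives the decay asserted in (b).

The proof of (a) sets analyticity against the Coulomb singularity, an idea
taken from the infinite rank results \cite{F,Le}. The singularity of $\Psi$
at a two-particle collision is described precisely in \cite{FHHS}, but
Lemma 1 makes that description unnecessary here.

\pf{ of part (a)} We use the fact that solutions of a linear elliptic
equation with real analytic coefficients are real analytic
\cite[Theorem 7.5.1]{Ho}. In particular $\Psi$ is analytic on the connected
complement of $\bigcup\Gamma_b$. Its zero set is therefore null, and
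$\psi_y\ne0$ for almost every $y$.

Let $\Omega_L$ be the connected open set of those $x$ with $r_b\ne0$ for all
$b\subset L$, and put $\Pi_k=1_{(k,\infty)}(H_L)$. We claim that
\begin{equation}
\Pi_ku=0\quad\Longrightarrow\quad u\mbox{ is real analytic on }\Omega_L.
\label{7}
\end{equation}
Indeed, such a $u$ has compact spectral support, so
$F(t)=\sum_jt^{2j}H_L^ju/(2j)!$ is a smooth function of $t\in\R$ with values
in $H^2$. It solves the elliptic equation $(\partial_t^2-H_L)F=0$. Hence it
is analytic on $\R\times\Omega_L$, and $u=F(0)$ is analytic on $\Omega_L$.

Fix a mixed pair $b$ with $c_b\ne0$. The other planes $\Gamma_{b'}$ meet
$\Gamma_b$ in proper subspaces, and $\Gamma_b$ projects onto the $y$-space.
By Fubini's theorem, for almost every $y$ there is an $x_0$ such that
\begin{equation}
r_b(x_0,y)=0,\qquad r_{b'}(x_0,y)\ne0\quad\mbox{for all }b'\ne b. \label{8}
\end{equation}

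Suppose that for some integer $k$ we have $\Pi_k\psi_y=0$ on a set of
positive measure. By Lemma 1 we can choose $y$ in this set so that
$\Pi_k(I_y\psi_y)=0$, $\psi_y\ne0$, and \eq{8} holds. By \eq{7}, both
$\psi_y$ and $I_y\psi_y$ are analytic near $x_0\in\Omega_L$. So are all terms
of $I_y$ other than $c_b/|r_b|$. Therefore
$$
\psi_y=|r_b(\cdot,y)|\,g\quad\mbox{near }x_0
$$
with $g$ analytic. Take a direction $e$ with $\gamma=|r_b(e,0)|\ne0$. Then
$\psi_y(x_0+se)=\gamma|s|g(x_0+se)$ for small $s$. By analyticity in $s$, the
left side equals both $\gamma sg(x_0+se)$ and $-\gamma sg(x_0+se)$, so it is
zero. These directions are dense. Thus $\psi_y$ vanishes near $x_0$, and by
\eq{7} on all of $\Omega_L$. This contradicts $\psi_y\ne0$.

Hence $\nu_y$ has unbounded support for almost every $y$. Finally, the
spectrum of $H_L$ in $(0,\infty)$ is purely absolutely continuous. This is
well known, and we recover it after Lemma 2 below.\QED

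\head{5. All positive energies occur}

By (a), it suffices for (b) to show that $\nu_y$ has an analytic density.
The usual tool would be complex dilation \cite{BC}. But a dilation of $x$
alone moves the singularities of $\psi_y$, while a dilation of $(x,y)$
changes $y$. We shall construct a deformation of the whole configuration
space which preserves all collision planes, leaves $y$ fixed in a given small
region, and differs from the dilation by a bounded amount.

The deformations are distortions in the sense of Hunziker \cite{Hu}. We need
them for both $H$ and $H_L$. So let
$$
h=-\Delta+V,\qquad V=\sum_bc_b|r_b(X)|^{-1}
$$
in $L^2(\R^n)$, with finitely many linear maps $r_b$ onto $\R^3$. Call a
vector field $v(X)=X-w(X)$ {\it admissible} for $h$ if $w$ is smooth and
bounded, has bounded derivatives of all orders, and satisfies, for every $b$,
$$
r_b(X)=0\quad\Longrightarrow\quad r_b(w(X))=0 .
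$$
Since $v$ is Lipschitz, this implies
\begin{equation}
|r_b(v(X))|\le C|r_b(X)|. \label{9}
\end{equation}
For small real $\theta$, the map $X\mapsto X+\theta v(X)$ is a diffeomorphism
with Jacobian $J_\theta=\det(1+\theta Dv)$. The operators
$$
(U_\theta u)(X)=J_\theta(X)^{1/2}u(X+\theta v(X))
$$
are unitary, preserve $H^2$, and are strongly continuous in $\theta$. In
$h(\theta)=U_\theta hU_\theta^{-1}$, the gradient is replaced by
$J_\theta^{1/2}(1+\theta Dv^{T})^{-1}\nabla J_\theta^{-1/2}$, and
$|r_b|^{-1}$ is replaced by
$$
\frac1{|r_b|}\left(1+2\theta\frac{r_b\cdot r_b(v)}{|r_b|^2}
+\theta^2\frac{|r_b(v)|^2}{|r_b|^2}\right)^{-1/2}.
$$
By \eq{9} and Hardy's inequality, $h(\theta)$ extends analytically to a
complex disc about $0$, as a bounded operator from $H^2$ to $L^2$. We call
$u\in L^2$ {\it $v$-analytic} if $\theta\mapsto U_\theta u$ extends to an
analytic $L^2$-valued function $u_\theta$ on some disc about $0$.

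The next lemma uses a positive commutator \cite{Mo} to move the spectrum off
the real axis. This is done for unitary groups in \cite{EMR}. Our $U_\theta$
is not a group, so we give a direct proof.

\stmt{Lemma 2.} {\it If $v$ is admissible and $u$ is $v$-analytic, then the
spectral measure of $h$ in the state $u$ has a real analytic density on
$(0,\infty)$.}

\pf{} Write $h(\theta)=h-\theta K+O(\theta^2)$, and let
$G=w\cdot\nabla+\frac12\operatorname{div}w$, which is skew-symmetric. The
operator $K$ is symmetric on $H^2$. Since $X\cdot\nabla V=-V$,
$$
K=-2\Delta+V+[G,-\Delta]+w\cdot\nabla V .
$$
Fix $\omega>0$. Integration by parts, together with $\Re\ip{G\phi}{\phi}=0$,
gives
$$
\ip{\phi}{K\phi}=\|\nabla\phi\|^2+\ip{\phi}{h\phi}
-2\Re\ip{G\phi}{(h-\omega)\phi}.
$$
This holds for $\phi\in C_0^\infty$ because $V\in W^{1,1}_{\rm loc}$, and for
$\phi\in H^2$ by continuity. Put $D=\|(h-\omega)\phi\|$. We have
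$\ip{\phi}{h\phi}\ge\omega\|\phi\|^2-\|\phi\|D$. Since $w$ is bounded, we
also have $\|G\phi\|\le C(\|\nabla\phi\|+\|\phi\|)$. Hence, for some $C_1$
depending on $\omega$,
\begin{equation}
\ip{\phi}{K\phi}\ge\frac\omega2\|\phi\|^2-C_1D^2. \label{10}
\end{equation}

Choose $0<\varepsilon\le1/2$ with $32C_1\varepsilon^2\le\omega/8$. For small
$\tau>0$ consider the convex set
$$
R=\{z:|z-\omega|<\varepsilon,\ \Im z>-\omega\tau/8\}.
$$
Let $z\in R$ and $f=(h(i\tau)-z)\phi$. Since
$\|\phi\|_{H^2}\le C(D+\|\phi\|)$, we have
$$
D\le\|f\|+\varepsilon\|\phi\|+C\tau(D+\|\phi\|).
$$
When $C\tau\le\varepsilon$, this gives $D\le2\|f\|+4\varepsilon\|\phi\|$.
Using \eq{10} we obtain
\begin{align*}
\|\phi\|\|f\|\ge-\Im\ip{\phi}{f}
&\ge\tau\ip{\phi}{K\phi}+\Im z\,\|\phi\|^2-C\tau^2\|\phi\|\|\phi\|_{H^2}\\
&\ge\frac{\omega\tau}4\|\phi\|^2-8C_1\tau\|f\|^2
-C'\tau^2\|\phi\|(\|f\|+\|\phi\|).
\end{align*}
For sufficiently small $\tau$ it follows that
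\begin{equation}
\|\phi\|\le C_\tau\|(h(i\tau)-z)\phi\|\qquad(z\in R,\ \phi\in H^2).
\label{11}
\end{equation}

Let $R_0\subset R$ be the disc of radius $\varepsilon/4$ about
$\omega+i\varepsilon/2$. If $\tau$ is small, a Neumann series shows that
$h(\theta)-z$ is invertible for all $z\in R_0$ and $|\theta|<2\tau$. The set
of $z\in R$ at which $h(i\tau)-z$ is invertible is thus nonempty and open,
and by \eq{11} it is closed in $R$. So it is all of $R$.

For $z\in R_0$ and small real $\theta$, unitarity gives
$$
\ip{u}{(h-z)^{-1}u}=\ip{u_{\bar\theta}}{(h(\theta)-z)^{-1}u_\theta}.
$$
If $\tau$ is small, the right side is analytic in $|\theta|<2\tau$, so the
identity holds at $\theta=i\tau$. There the right side is an analytic
function $F(z)$ on $R$, which continues the left side from $R\cap\{\Im z>0\}$.
By Stone's formula, the spectral measure has the real analytic density
$\pi^{-1}\Im F$ on $(\omega-\varepsilon,\omega+\varepsilon)$.\QED

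For $w=0$, polynomials times $e^{-|X|^2}$ form a dense set of $v$-analytic
vectors. So $h$ is purely absolutely continuous on $(0,\infty)$, as was used
in section 4.

We next show that decaying eigenfunctions are $v$-analytic, whether or not
the eigenvalue is embedded. We use Ovsyannikov's iteration in a scale of
spaces \cite{Ov}.

\stmt{Lemma 3.} {\it If $h\Psi=\lambda\Psi$ and $e^{a|X|}\Psi\in L^2$ for
some $a>0$, then $\Psi$ is $v$-analytic for every admissible $v$.}

\pf{} Put $\jX=(1+|X|^2)^{1/2}$, and let $L^2_\sigma$ have the norm
$\|u\|_\sigma=\|e^{\sigma\jX}u\|$. Fix $\kappa$ with $h+\kappa\ge1$. As an
operator from $H^2$ to $L^2$, $e^{\sigma\jX}h(\theta)e^{-\sigma\jX}$ is
analytic in $\theta$ and equals $h+O(\sigma+|\theta|)$. After decreasing $a$,
we may therefore assume that $\Psi\in L^2_{2a}$, and, by a Neumann series,
that
\begin{equation}
\|e^{\sigma\jX}(h(\theta)+\kappa)^{-1}u\|_{H^2}\le C\|u\|_\sigma \label{12}
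\end{equation}
for $0\le\sigma\le a$ and small complex $\theta$.

For small real $\theta$ let $\Psi_\theta=U_\theta\Psi$. Since
$\jX\le2\langle X+\theta v(X)\rangle$, this family is bounded in $L^2_a$.
Being continuous in $L^2$, it is then continuous in $L^2_\sigma$ for
$\sigma<a$. The chain rule gives $\partial_\theta\Psi_\theta=B(\theta)\Psi_\theta$
in $L^2_{\rm loc}$, where
$$
B(\theta)=J_\theta^{1/2}\bigl((1+\theta Dv)^{-1}v\bigr)\cdot\nabla
J_\theta^{-1/2}+\tfrac12\partial_\theta\log J_\theta .
$$
This is a first order operator whose coefficients are analytic in $\theta$
and bounded by $C\jX$. The eigenvalue equation reads
$\Psi_\theta=(\lambda+\kappa)(h(\theta)+\kappa)^{-1}\Psi_\theta$. Therefore
\begin{equation}
\Psi_\theta=\Psi+\int_0^\theta Z(t)\Psi_t\,dt,\qquad
Z(\theta)=(\lambda+\kappa)B(\theta)(h(\theta)+\kappa)^{-1}. \label{13}
\end{equation}
Let $0\le\sigma'<\sigma\le a$. By \eq{12} and the bound
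$\jX e^{-\delta\jX}\le1/\delta$, the operator $Z(\theta)$ maps $L^2_\sigma$
to $L^2_{\sigma'}$, is analytic in $\theta$ on a fixed disc, and has norm at
most $C_2/(\sigma-\sigma')$. Dividing $[0,a]$ into $k$ equal steps, we see
that a product of $k$ such operators maps $L^2_a$ to $L^2$ with norm at most
$(C_2k/a)^k\le(eC_2/a)^kk!$.

Now iterate \eq{13}. The remainder after $k$ steps is an integral over a
simplex of volume $|\theta|^k/k!$, so its $L^2$ norm is
$O((eC_2|\theta|/a)^k)$. Thus for small real $\theta$,
$$
\Psi_\theta=\Psi+\sum_{k\ge1}\theta^k
\int_{1\ge t_1\ge\dots\ge t_k\ge0}
Z(t_1\theta)\cdots Z(t_k\theta)\Psi\,dt_1\cdots dt_k .
$$
Each term is analytic in $\theta$. By the same bound, the series converges in
$L^2$ uniformly on a small complex disc.\QED

We return to the setting of section 4 and construct the deformation. As in
Graf's construction \cite{Gr}, we patch linear fields together along the
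collision planes. For a set $S$ of pairs let
$\Gamma_S=\bigcap_{b\in S}\Gamma_b$, with $\Gamma_\emptyset$ the whole space.
Let $Y_S$ be the projection of $\Gamma_S$ to the $y$-space, and call $S$
{\it free} if $Y_S=\R^m$. Let ${\cal N}$ be the union of the $Y_S$ over all
$S$ that are not free. It is a finite union of proper subspaces, hence a
closed null set.

\stmt{Lemma 4.} {\it For every $y_0\notin{\cal N}$ there are a neighborhood
$O$ of $y_0$ and a field $v$ admissible for $H$ such that
$$
v(x,y)=(v_y(x),0)\qquad(x\in\R^d,\ y\in O),
$$
where each $v_y$ is admissible for $H_L$.}

\pf{} Take an open ball $O'$ about $y_0$ whose closure misses ${\cal N}$. For
nonempty $S$, linear algebra gives
$$
\operatorname{dist}(y,Y_S)\le\operatorname{dist}((x,y),\Gamma_S)
\le C\max_{b\in S}|r_b(x,y)|.
$$
So there is a $\delta>0$ with the following property: if $y\in O'$ and
$|r_b(x,y)|\le\delta$ for some $x$ and all $b\in S$, then $S$ is free. Take a
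real $\eta\in C_0^\infty(\R^3)$ supported in $|r|\le\delta$, with
$\eta(0)=1$, and put
$$
\chi_S=\prod_{b\in S}\eta(r_b)\prod_{b\notin S}\bigl(1-\eta(r_b)\bigr).
$$
Then $\sum_S\chi_S=1$, and for $y\in O'$ only free sets contribute to this
sum.

For each free $S$ choose a linear map $p_S:\R^m\to\R^d$ with
$(p_Sy,y)\in\Gamma_S$ for all $y$. Let $\zeta\in C_0^\infty(O')$ be real and
equal to $1$ on a neighborhood $O$ of $y_0$. Define $v=X-w$ by
$$
w(x,y)=\zeta(y)\sum_{S\ {\rm free}}\chi_S(x,y)\,(p_Sy,y).
$$
Since $y$ is bounded on the support of $\zeta$, $w$ and all its derivatives
are bounded. Suppose that $r_b(x,y)=0$. Then $\chi_S(x,y)=0$ unless $b\in S$,
and for $b\in S$ we have $(p_Sy,y)\in\Gamma_b$. So $r_b(w)=0$, and $v$ is
admissible for $H$.

For $y\in O$ the $y$-component of $w$ is $y$, so that of $v$ is zero. For
$b\subset L$ the map $r_b$ depends only on the $x$-component, so $v_y$ is
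admissible for $H_L$.\QED

\pf{ of part (b) of Theorem 2} Take $O$ and $v$ from Lemma 4, and let
$U^y_\theta$ be the distortion of $L^2(\R^d)$ defined by $v_y$. For $y\in O$
the matrix $1+\theta Dv$ is block triangular, with determinant
$\det(1+\theta Dv_y)$. Hence for each small real $\theta$,
\begin{equation}
(U_\theta\Psi)(\cdot,y)=U_\theta^y\psi_y\quad\mbox{for almost every }y\in O.
\label{14}
\end{equation}
By Lemma 3, $U_\theta\Psi=\sum_k\theta^k\Phi_k$ with
$\|\Phi_k\|\le C\beta^{-k}$ for some $\beta>0$. Thus
$$
\int\sum_k(\beta/2)^{2k}\|\Phi_k(\cdot,y)\|^2\,dy<\infty .
$$
So for almost every $y$, the series $\sum_k\theta^k\Phi_k(\cdot,y)$ converges
in $L^2(\R^d)$ on the disc $|\theta|<\beta/2$. By \eq{14}, for almost every
$y\in O$ its sum equals $U^y_\theta\psi_y$ at all small rational $\theta$,
and then at all small real $\theta$ by continuity. This says that $\psi_y$ is
$v_y$-analytic.

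Lemma 2, applied to $H_L$ and $v_y$, shows that $\nu_y$ has a real analytic
density $\rho_y\ge0$ on $(0,\infty)$. Countably many sets $O$ cover
$\R^m\setminus{\cal N}$, so this holds for almost every $y$. By part (a),
$\rho_y$ is not identically zero. Its zeros are therefore isolated.\QED

\head{6. Conclusion}

Local time in \cite{K,K2} is the parameter of the motion $e^{-itH_L}$.
Theorem 2 has three consequences for this motion. The first two hold for every
bound state of the universe, and the third under the hypothesis of part (b).

First, {\it the local state never comes back.} For almost every $y$ and every
$t_0>0$,
$$
\sup_{|t|\ge t_0}|\ip{\psi_y}{e^{-itH_L}\psi_y}|<\|\psi_y\|^2 .
$$
Indeed, $\nu_y$ has an absolutely continuous part of mass $p>0$. The Fourier
transform of that part is continuous, has modulus less than $p$ for $t\ne0$,
and tends to zero at infinity. The rest of $\nu_y$ contributes at most
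$\|\psi_y\|^2-p$. In example \eq{3}, by contrast, the motion is periodic.

Second, {\it the motion persists when $y$ is unknown.} The reduced density
matrix $\gamma_L=\int|\psi_y\rangle\langle\psi_y|\,dy$ does not commute with
$e^{-itH_L}$ for any $t\ne0$. If it did, each of its eigenspaces with nonzero
eigenvalue, being finite dimensional, would be spanned by eigenvectors of
$e^{-itH_L}$. The spectral measure of such a vector is carried by a countable
set, so the vector lies in the range of $P_L$. Then
$$
\int\|(1-P_L)\psi_y\|^2dy=\operatorname{Tr}\,(1-P_L)\gamma_L=0,
$$
which contradicts \eq{5}.

Third, {\it all these local systems carry the same clock.} Put
$\psi_y^+=1_{(0,\infty)}(H_L)\psi_y$. Since $\rho_y>0$ almost everywhere, the
map $g(H_L)\psi_y^+\mapsto g\sqrt{\rho_y}$ extends to a unitary equivalence
$$
\overline{\operatorname{span}}\,\{e^{-itH_L}\psi_y^+:t\in\R\}
\ \cong\ L^2((0,\infty),d\omega),
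$$
under which $H_L$ becomes multiplication by $\omega$. The right side does not
depend on $\Psi$, $y$, $L$, the masses or the charges. It carries the
standard covariant time observable \cite{Hol}: a unit vector $f$ gives the
reading $s$ with probability density
$(2\pi)^{-1}|\int_0^\infty e^{i\omega s}f(\omega)\,d\omega|^2$, and the motion
$e^{-itH_L}$ translates this density by exactly $t$.

We have treated finitely many particles only. For an eigenfunction at a
threshold that does not decay exponentially, we have proved (a) but not (b).
We have also kept Kitada's postulate that the observer describes $L$ by
$H_L$, and have not derived it. His appeal to G\"odel's theorem, which served
to secure an exterior that interacts with $L$, is replaced in Theorem 2 by
the hypothesis that one particle inside $L$ attracts or repels one particle
outside it.

\end{document}
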